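\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\area}{\operatorname{area}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\lin}{\operatorname{lin}}

\title[A Short Proof of Effective Gaps]{A short proof of effective gaps between
singular values of non-stationary matrix products}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Perturb each term of a bounded sequence of matrices by independent, absolutely
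continuous noise of size $\epsilon$, and multiply the first $n$ terms.
Bednarski, DeWitt and Quas showed that, almost surely for large $n$, the
logarithms of consecutive singular values of the product differ by at least a
constant times $\epsilon^2n$. We give a short, self-contained proof of their
theorem. It needs neither continuity nor decay of the noise density, and it
yields an exponential estimate at every finite time.

The proof attaches a planar ellipse of unit area to a matrix, and shows that
each noisy factor reduces the expected overlap of two independent copies of the
ellipse. It is a fibered version of the $L^2$ method of Furstenberg, Virtser and
Goldsheid, and it uses no entropy, disintegration of measures, or limit theorem
for matrix products.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper concerns products of a bounded, otherwise arbitrary, sequence of
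matrices, each perturbed by independent noise of size $\epsilon$. Bednarski,
DeWitt and Quas \cite{BDQ} proved that the noise drives consecutive singular
values apart at an exponential rate of order at least $\epsilon^2$. We give an
elementary proof of their theorem, in the following form. Throughout, $d\ge2$,
and $s_1(A)\ge\dots\ge s_d(A)$ are the singular values of a $d\times d$ matrix
$A$.

\begin{thm}\label{thm:main}
For every probability density $\phi$ on $M_{d\times d}(\R)$ there is a constant
$C_\phi>0$ for which the following holds. Let $M\ge1$ and $0<\epsilon\le1$, let
$(A_n)$ be matrices with $\|A_n\|\le M$, and let $(E_n)$ be independent random
matrices with density $\phi$. Put
$B^n=(A_n+\epsilon E_n)\cdots(A_1+\epsilon E_1)$. Then for each $1\le k<d$,
almost surely
\begin{equation}\label{eq:main}
\liminf_{n\to\infty}\tfrac1n\big(\log s_k(B^n)-\log s_{k+1}(B^n)\big)
\ge \epsilon^2C_\phi M^{-2}.
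\end{equation}
\end{thm}

This is \cite[Thm.~1.1]{BDQ} without its assumptions that $\phi$ is continuous
and that $\phi(A)\le C/\|A\|^{d^2+1}$. The order $\epsilon^2$ cannot be improved;
see \cite{BQ} and \cite[App.~A]{BDQ}. We deduce Theorem \ref{thm:main} from a
statement about general independent factors, Theorem \ref{thm:general}. That
statement also gives, for every $n$ and with $C_d$ depending only on $d$,
\begin{align}
\E\left[s_{k+1}(B^n)/s_k(B^n)\right]
&\le C_d\exp(-n\epsilon^2C_\phi M^{-2}),\label{eq:ratio}\\
\E\left[\log s_k(B^n)-\log s_{k+1}(B^n)\right]
&\ge n\epsilon^2C_\phi M^{-2}-\log C_d.\label{eq:mean}
\end{align}
Estimate \eqref{eq:mean} is the bound in expectation in the form, with an
additive constant, in which it is proved in \cite[Thm.~6.7]{BDQ}. Estimate
\eqref{eq:ratio} is stronger, and it is the one we prove directly.

\subsection{Related Results}
Atnip, Froyland, Gonz\'alez-Tokman and Quas \cite{AFGQ} obtained gaps that are
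uniform in the sequence $(A_n)$ and asked whether they are of order at least
$\epsilon^2$. The answer in \cite{BDQ} extends the entropy method of Gorodetski
and Kleptsyn \cite{GK} to a bundle of circles over a space of partial flags. From
\cite{BDQ} we take the idea of detecting the $k$th gap on the planes
$V_{k+1}/V_{k-1}$, where $V_{k-1}\subset V_{k+1}$ have dimensions $k-1$ and
$k+1$, and of recovering singular values by averaging over such pairs. These
planes appear earlier in the work of Lessa \cite{Les} and of Ledrappier and Lessa
\cite{LL}.

For IID products with a weakly differentiable density, Drogin
\cite[Thm.~1.6]{Dro} recently bounded all the gaps between Lyapunov exponents
from below in terms of the $L^1$ norms of the derivatives of the density along
right translations. His theorem is stated for the symplectic group, with a remark
that it extends to $\GL(d,\R)$. The proof uses stationary measures and Lessa's
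entropy formula. Our hypothesis on the factors, Definition \ref{def:spread}, is a
finite-difference analogue of his.

Our method belongs to a different line of work, in which one averages the unitary
operators by which the random matrices act on an $L^2$ space and shows that the
average is a strict contraction. This goes back to Furstenberg \cite{Fur} and
Virtser \cite{Vir}, and Goldsheid \cite{Gol} applied it to non-stationary
products. Quantitative versions for $\SL(2,\R)$ occur in the study of the
Anderson--Bernoulli model \cite{SVW,Bou}. The cone argument in Lemma
\ref{lem:shear} is also classical; compare the estimates of Kazhdan constants in
\cite{Bur,Sha}. In its usual form the $L^2$ method gives growth of the norm of
the product. What we add is a version that sees each pair of consecutive singular
values, together with a short variance argument for the contraction.

\subsection{Outline of the Approach}
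Suppose first that $d=2$ and that $B$ is a random matrix. Pull the unit disc back
by $B$ and rescale the resulting ellipse to have unit area. Let $f(x)$ be the
probability that it contains $x$. The ellipse contains a centered disc of area
$s_2(B)/s_1(B)$, so $\|f\|_2$ bounds the mean of this ratio. Multiplying $B$ on
the right by an independent random matrix replaces $f$ by an average of its
compositions with area-preserving maps. For the matrices we consider this lowers
$\|f\|_2$, because no function in $L^2(\R^2)$ is nearly invariant under both a
horizontal and a vertical shear.

In higher dimensions there is such an ellipse in each plane $V_{k+1}/V_{k-1}$.
The difficulty is that a random factor $X$ moves this plane. In \cite{BDQ} one
conditions on its image and computes conditional densities. We instead take the
supremum of $\|f\|_2$ over all the planes, and compare $X$ with $XS$, where $S$
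is a small shear of the plane under consideration. These two matrices send the
plane to the same place, and their ellipses differ exactly by the shear. It is
then enough to know that the laws of $X$ and $XS$ overlap.

Section \ref{sec:prelim} treats the shears and the ellipses. Section
\ref{sec:overlap} shows that the supremum controls $\E[s_{k+1}/s_k]$, and that
shears of size $\delta$ make it contract by a factor $e^{-\delta^2/4000}$. In
Section \ref{sec:conclusion} we check that additive noise allows $\delta$ to be a
constant times $\epsilon/M$, and we finish with the Borel--Cantelli lemma. No
result from the papers cited above is used. In particular, the abstract entropy
criterion of \cite[Thm.~6.7]{BDQ} is neither needed nor reproved; Theorem
\ref{thm:general} takes its place.

\section{Preliminaries}\label{sec:prelim}

This section contains the two deterministic facts that we need. Fix $1\le k<d$.
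We write $\|\cdot\|$ for the operator norm and $|\cdot|$ for the Euclidean norm
of a vector or of a wedge product. Area in a Euclidean plane is normalized so
that a disc of radius $r$ has area $r^2$, and $\|\cdot\|_2$ is the corresponding
norm on the real space $L^2(\R^2)$.

\subsection{Shears}
A \emph{shear of size $\delta$} is a matrix $I+\delta uv^T$, where $u$ and $v$
are orthogonal unit vectors. It has determinant $1$.

\begin{lem}[Some shear moves every function]\label{lem:shear}
Let $0<\delta\le1$ and $F\in L^2(\R^2)$. Then one of the two shears
$g=\left(\begin{smallmatrix}1&\delta\\0&1\end{smallmatrix}\right)$ and
$g=\left(\begin{smallmatrix}1&0\\\delta&1\end{smallmatrix}\right)$ satisfies
\[
\|F\circ g-F\|_2\ge\tfrac{\delta}{15}\|F\|_2.
\]
\end{lem}

\begin{proof}
Assume $\|F\|_2=1$. Exchanging the coordinates exchanges the two shears, so we
may assume that $\int_KF^2\ge\frac12$, where $K=\{(a,b):|a|<|b|\}$. Let $g$ be
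the first shear, which adds $\delta$ to $a/b$, and let
$m=\lceil2/\delta\rceil\le3/\delta$. The cones $K$, $g^mK$ and $g^{-m}K$ are
disjoint. Hence one of $h=g^{m}$ and $h=g^{-m}$ satisfies
$\int_K(F\circ h)^2=\int_{hK}F^2\le\frac14$. The triangle inequality in $L^2(K)$,
followed by telescoping, gives
\[
\tfrac15<\tfrac1{\sqrt2}-\tfrac12\le\|F\circ h-F\|_2\le m\|F\circ g-F\|_2.\qedhere
\]
\end{proof}

\subsection{The ellipse of a matrix}
Let $Y\in\GL(d,\R)$ have columns $y_1,\dots,y_d$, and put
$\Delta_j(Y)=|y_1\wedge\dots\wedge y_j|$, with $\Delta_0=1$. The \emph{ellipse}
$\Omega(Y)$ is the set of $(a,b)\in\R^2$ such that
\begin{equation}\label{eq:ellipse}
|y_1\wedge\dots\wedge y_{k-1}\wedge(ay_k+by_{k+1})|^2
\le\Delta_{k-1}(Y)\,\Delta_{k+1}(Y).
\end{equation}

\begin{lem}\label{lem:ellipse}
The ellipse $\Omega(Y)$ has area $1$. Suppose that $R\in\GL(d,\R)$ is block upper
triangular, with diagonal blocks of sizes $k-1$, $2$, $d-k-1$. Let $r$ be its
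middle block and put $\hat r=r/|\det r|^{1/2}$. Then
$\Omega(YR)=\hat r^{-1}\Omega(Y)$.
\end{lem}

\begin{proof}
Let $L_Y(a,b)$ be the orthogonal projection of $ay_k+by_{k+1}$ to
$\lin(y_1,\dots,y_{k-1})^\perp$. The linear map $L_Y$ carries $\R^2$ onto a plane
and multiplies area by $J_Y=\Delta_{k+1}(Y)/\Delta_{k-1}(Y)$. Dividing
\eqref{eq:ellipse} by $\Delta_{k-1}(Y)^2$ gives
\[
\Omega(Y)=\{x\in\R^2:|L_Yx|^2\le J_Y\}.
\]
This is the preimage under $L_Y$ of a disc of area $J_Y$, so it has area $1$. The
first $k-1$ columns of $YR$ span the same space as those of $Y$, and modulo this
space the next two columns are those of $(y_k\ y_{k+1})\,r$. Thus $L_{YR}=L_Yr$
and $J_{YR}=|\det r|J_Y$, which gives the second claim.
\end{proof}

\section{Overlap of Random Ellipses}\label{sec:overlap}

We now define the quantity that we follow along the product. For a random matrix
$B$ in $\GL(d,\R)$, a deterministic $Y\in\GL(d,\R)$, and $x\in\R^2$, set
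\[
f^B_Y(x)=\PP\big(x\in\Omega(BY)\big),\qquad
N(B)=\sup_{Y\in\GL(d,\R)}\|f^B_Y\|_2.
\]
Thus $\|f^B_Y\|_2^2$ is the expected area of the intersection of two independent
copies of $\Omega(BY)$. Condition \eqref{eq:ellipse} is closed, so $f^B_Y(x)$ is
jointly measurable in $Y$ and $x$. Since $0\le f^B_Y\le1$ and $\int f^B_Y=1$, we
have $N(B)\le1$. For $R$ as in Lemma \ref{lem:ellipse},
\begin{equation}\label{eq:equivariance}
f^B_{YR}=f^B_Y\circ\hat r .
\end{equation}
The map $\hat r$ preserves area, and by Gram--Schmidt every invertible matrix is
an orthogonal matrix times an upper triangular one. Therefore
\begin{equation}\label{eq:orthogonal}
N(B)=\sup_{Q\in O(d)}\|f^B_Q\|_2.
\end{equation}

\subsection{Small overlap implies singular value gaps}
The lower bound on $\Delta_j$ in the next proof is the one used for
\cite[Lem.~4.7]{BDQ}.

\begin{prop}\label{prop:gap}
There is a constant $C_d$, depending only on $d$, such that every random matrix
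$B$ in $\GL(d,\R)$ satisfies
\[
\E\left[s_{k+1}(B)/s_k(B)\right]\le C_dN(B).
\]
\end{prop}

\begin{proof}
For $Q\in O(d)$, let $\alpha_j(Q)\in[0,1]$ be the absolute value of the upper
left $j\times j$ minor of $Q$, with $\alpha_0=1$. The function
$\alpha=\alpha_{k-1}\alpha_{k+1}$ is continuous and $\alpha(I)=1$. Hence
$\kappa=\int\alpha(Q)\,dQ>0$, where $dQ$ is Haar probability measure on $O(d)$.

Fix a value of $B$ and write $B=U\diag(s_1,\dots,s_d)V$ with $U,V\in O(d)$. The
norm of a wedge product is at least the absolute value of its
$e_1\wedge\dots\wedge e_j$ coordinate, so
\[
\Delta_j(BQ)=\Delta_j\big(\diag(s_1,\dots,s_d)VQ\big)
\ge s_1\cdots s_j\,\alpha_j(VQ).
\]
For $Y=BQ$, the right side of \eqref{eq:ellipse} is therefore at least
$(s_1\cdots s_k)^2\alpha(VQ)s_{k+1}/s_k$. The left side is at most
$(s_1\cdots s_k)^2(a^2+b^2)$, because $\|\bigwedge^k(BQ)\|=s_1\cdots s_k$. So
$\Omega(BQ)$ contains the centered disc of area $\alpha(VQ)s_{k+1}/s_k$, which
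lies inside the unit disc $\D$. By invariance of Haar measure,
\[
\kappa\,\frac{s_{k+1}(B)}{s_k(B)}\le\int\area\big(\Omega(BQ)\cap\D\big)\,dQ.
\]
The expectation of the right side is $\int\big(\int_\D f^B_Q\big)\,dQ$, and this
is at most $N(B)$ by the Cauchy--Schwarz inequality. Take $C_d$ to be the largest
value of $1/\kappa$ over $1\le k<d$.
\end{proof}

\subsection{A spread factor reduces the overlap}
Write $dY$ for Lebesgue measure on $M_{d\times d}(\R)$. It is preserved by
$Y\mapsto YS$ when $\det S=1$. The singular matrices form a null set, which we
ignore.

\begin{definition}\label{def:spread}
Let $0<\delta\le1$. A random $d\times d$ matrix $X$ is \emph{$\delta$-spread} if
it has a density $\rho$ such that, for every shear $S$ of size $\delta$,
\[
\int\min\{\rho(Y),\rho(YS)\}\,dY\ge\tfrac12,
\quad\text{or equivalently}\quad
\int|\rho(YS)-\rho(Y)|\,dY\le1.
\]
\end{definition}

\begin{prop}[Contraction]\label{prop:contraction}
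Let $B$ be a random matrix in $\GL(d,\R)$, and let $X$ be $\delta$-spread and
independent of $B$. Then
\[
N(BX)\le e^{-\delta^2/4000}N(B).
\]
\end{prop}

\begin{proof}
Fix $Q\in O(d)$. By \eqref{eq:orthogonal} it suffices to bound the norm of
$F=f^{BX}_Q$. By independence, $F=\E\big[f^B_{XQ}\big]$, the expectation being
over $X$. Put $w(Y)=\|f^B_{YQ}-F\|_2$. The usual formula for a variance gives
\begin{equation}\label{eq:variance}
\E\big[w(X)^2\big]=\E\big[\|f^B_{XQ}\|_2^2\big]-\|F\|_2^2\le N(B)^2-\|F\|_2^2.
\end{equation}

Let $g$ be the shear that Lemma \ref{lem:shear} provides for $F$, and let
$R=\diag(I_{k-1},g,I_{d-k-1})$. Since $Q$ is orthogonal, $S=QRQ^{-1}$ is a shear
of size $\delta$. For every invertible $Y$, equation \eqref{eq:equivariance}
gives $f^B_{YSQ}=f^B_{YQR}=f^B_{YQ}\circ g$, and so
\[
\|F\circ g-F\|_2\le\|F\circ g-f^B_{YQ}\circ g\|_2+\|f^B_{YSQ}-F\|_2=w(Y)+w(YS).
\]
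Square this inequality and integrate it against $\min\{\rho(Y),\rho(YS)\}\,dY$,
where $\rho$ is the density of $X$:
\begin{align*}
\tfrac12\|F\circ g-F\|_2^2
&\le2\int w(Y)^2\rho(Y)\,dY+2\int w(YS)^2\rho(YS)\,dY\\
&=4\,\E\big[w(X)^2\big].
\end{align*}
By the choice of $g$, the left side is at least $\delta^2\|F\|_2^2/450$. Together
with \eqref{eq:variance} this yields
\[
\big(1+\tfrac{\delta^2}{1800}\big)\|F\|_2^2\le N(B)^2.
\]
Finally, $1+\delta^2/1800\ge e^{\delta^2/2000}$ because $\delta\le1$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

It remains to check that additive noise produces spread matrices, and to iterate
Proposition \ref{prop:contraction}.

\subsection{Additive noise is spread}
The only property of the noise that we use is the continuity of affine changes of
variable in $L^1$.

\begin{lem}\label{lem:noise}
Let $E$ be a random matrix with density $\phi$. There is a constant
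$c=c(\phi)\in(0,1]$ such that $A+\epsilon E$ is $(c\epsilon/M)$-spread whenever
$\|A\|\le M$ and $0<\epsilon\le M$.
\end{lem}

\begin{proof}
Choose a continuous, compactly supported $\psi$ with
$\int|\phi-\psi|\le\frac13$. By dominated convergence,
$\int|\psi(ZS+T)-\psi(Z)|\,dZ\to0$ as $(S,T)\to(I,0)$. Choose $c\in(0,1]$ so that
this integral is at most $\frac13$ when $\|S-I\|\le c$ and $\|T\|\le c$. If in
addition $\det S=1$, then $Z\mapsto ZS+T$ preserves Lebesgue measure, and the
triangle inequality gives
\begin{equation}\label{eq:L1}
\int|\phi(ZS+T)-\phi(Z)|\,dZ\le1.
\end{equation}

The density of $A+\epsilon E$ is $\rho(Y)=\epsilon^{-d^2}\phi((Y-A)/\epsilon)$.
Let $S$ be a shear of size $c\epsilon/M$. The substitution $Y=A+\epsilon Z$ turns
$\int|\rho(YS)-\rho(Y)|\,dY$ into the integral in \eqref{eq:L1} with
$T=A(S-I)/\epsilon$. As $\|S-I\|=c\epsilon/M\le c$ and $\|T\|\le c$, the lemma
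follows.
\end{proof}

\subsection{Proof of the Main Theorem}
We begin with the general statement, in which the factors may have unrelated laws
and no moment is assumed to be finite.

\begin{thm}\label{thm:general}
Let $X_1,X_2,\dots$ be independent random $d\times d$ matrices, where $X_i$ is
$\delta_i$-spread. Put $B^n=X_n\cdots X_1$ and
$\Lambda_n=(\delta_1^2+\dots+\delta_n^2)/4000$. Then for all $1\le k<d$ and
$n\ge1$, with $C_d$ as in Proposition \ref{prop:gap},
\begin{equation}\label{eq:general}
\E\left[s_{k+1}(B^n)/s_k(B^n)\right]\le C_de^{-\Lambda_n}.
\end{equation}
The gap $G_n=\log s_k(B^n)-\log s_{k+1}(B^n)$ satisfies
$\E[G_n]\ge\Lambda_n-\log C_d$, and almost surely $G_n\ge\Lambda_n-2\log n$ for
all large $n$.
\end{thm}

\begin{proof}
Use Proposition \ref{prop:contraction} to remove $X_1,X_2,\dots,X_n$ in turn from
the right of the product. This gives
$N(B^n)\le e^{-\Lambda_n}N(I)\le e^{-\Lambda_n}$, and Proposition \ref{prop:gap}
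gives \eqref{eq:general}. The left side of \eqref{eq:general} is $\E[e^{-G_n}]$,
so the bound on $\E[G_n]\in[0,\infty]$ follows from Jensen's inequality. By
Markov's inequality,
\[
\PP\big(G_n<\Lambda_n-2\log n\big)\le C_d\,n^{-2},
\]
and the Borel--Cantelli lemma gives the last assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\epsilon\le1\le M$, Lemma \ref{lem:noise} shows that each
$X_i=A_i+\epsilon E_i$ is $(c\epsilon/M)$-spread, where $c=c(\phi)$. Set
$C_\phi=c^2/4000$. Then Theorem \ref{thm:general} applies with
$\Lambda_n=n\epsilon^2C_\phi M^{-2}$, and it gives \eqref{eq:main},
\eqref{eq:ratio} and \eqref{eq:mean}.
\end{proof}

\begin{rem}
The law of the noise may change with $n$, provided that its densities lie in a
precompact subset of $L^1$. Finitely many functions $\psi$ then suffice in the
proof of Lemma \ref{lem:noise}, so one constant $c$ serves for all $n$.
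\end{rem}

\begin{rem}
The rate in Theorem \ref{thm:general} depends on the dimension only through the
$\delta_i$. For example, let $X=A+\epsilon E$, where $\|A\|\le M$ and $E$ has
independent standard normal entries, and let $S=I+\delta uv^T$ be a shear. The
function $\rho(YS)$ is the density of $XS^{-1}$. This matrix agrees with $X$ on
$v^\perp$ and sends $v$ to $Xv-\delta Xu$. The vector $Xv$ is Gaussian with
covariance $\epsilon^2I$ and is independent of $X|_{v^\perp}$, so
\[
\int|\rho(YS)-\rho(Y)|\,dY\le\sqrt{\tfrac2\pi}\,\frac{\delta\,\E|Xu|}{\epsilon}
\le\frac{\delta\sqrt{M^2+d\epsilon^2}}{\epsilon}.
\]
For this noise the right side of \eqref{eq:main} may therefore be replaced by
$\epsilon^2/\big(4000(M^2+d\epsilon^2)\big)$. This extends to non-stationary
products the dependence on the dimension found for IID products in
\cite[Sec.~1.2]{Dro}.
\end{rem}

\end{document}
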